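# Anisotropic Inflation at Arbitrary Vector Fraction: Optimal Shear Bound, Global Attractor and Exact Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the anisotropy of inflation depends on the vector fraction in models with the coupling $f^2(\phi)F^2$, for general potentials and any number of vector fields. An exact identity shows that the optimal ceiling on the degree of anisotropy during inflation is $1/3$, rather than the value $1/2$ proposed earlier. For $f=\exp(2c\int V/V_\phi\,d\phi)$ with $c>1$ and any sufficiently flat potential, we prove that all Bianchi I data with a nonzero electric field approach one potential-independent attractor. We also find the second-order relation between shear and vector fraction, which does depend on the potential. We then solve the perturbation equations on this attractor, at leading order in slow roll and exactly in $c$. The late-time curvature spectrum is a ratio of Gamma functions. It resums the perturbative anisotropy $g_*\simeq-24(c-1)N^2$, and for one vector field its quadrupole lies between $-5/2$ and $-1$ for every $c>1$.

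## 1. Introduction

A positive cosmological constant erases the anisotropy of an expanding Bianchi universe, apart from type IX [1]. An inflaton need not do so. The CMB limits a quadrupolar modulation $g_*$ of the primordial spectrum to about two percent [2], so it matters how much anisotropy inflation can sustain.

Watanabe, Kanno and Soda [3] showed that a vector field coupled to the inflaton can support a lasting shear. Exact solutions are known for exponential potentials [4]. Their stability, and the extensions to other potentials and several vector fields, have been studied by fixed-point and numerical methods [5–7]. Maleknejad and Sheikh-Jabbari [8] bounded the Hubble-normalized shear by $\sqrt{2\epsilon}$ in general, where $\epsilon=-\dot H/H^2$, and by a quantity of order $\epsilon$ under slow roll. Related estimates appear in [9].

Shi, Huang and Qiu [10] sought the general relation between the degree of anisotropy $\mathcal E$ and the fraction $\mathcal R=\rho_A/\rho_\phi$. Neglecting the time derivative of the shear, they found a relation which begins as $\mathcal E=\frac23\mathcal R(1-\mathcal R+\dots)$ and saturates at $1/2$. From numerical solutions for four potentials they concluded that the anisotropy does not depend on the potential.

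The observable anisotropy is that of the curvature spectrum. For modes that spend $N$ e-folds outside the horizon, perturbation theory gives $g_*\simeq-24(c-1)N^2$ [11]. Here $c-1$ measures the vector energy relative to the inflaton kinetic energy. Larger $c$ has been treated numerically and by an effective theory for $c\gg1$, mainly for an isotropic triad of fields [12–14]. Those studies found a constant super-horizon mode and exponential amplification, and Ref. [14] notes that a single field then produces a large anisotropy. To our knowledge, no formula for general $c$ has been given.

In this paper we obtain three results.

1. The optimal bound on $\mathcal E$, without slow roll, is Eq. (8).
2. The attractor is global for general flat potentials, Eq. (18). The corrected relation between $\mathcal E$ and $\mathcal R$ is Eq. (20).
3. The spectrum for all $c>1$ and all directions is Eq. (30).

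The third result was prompted by the exact solution of two-scalar inflation with a constant turn [15], and our integral transform adapts the Laplace representation described in [16]. The vector system is a different one, because Gauss's law gives the inflaton a direction-dependent mass.

Sec. 2 treats the background and Sec. 3 the perturbations. Sec. 4 gives examples, Sec. 5 discusses anisotropy in several directions, and Sec. 6 concludes.

## 2. Anisotropic Inflation: Background Formulae

With $8\pi G=1$ and $V>0$, the action is

$$
S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac14f^2(\phi)\sum_I F^I_{\mu\nu}F^{I\mu\nu}\Big].\tag{1}
$$

We take a general Bianchi I metric, not necessarily diagonal, with mean scale factor $a=e^\alpha$, expansion rate $H=\dot\alpha>0$ and shear $\sigma_{ij}$. The vector potentials are homogeneous. Let $\mathbf E_I$ be $f$ times the electric field in a non-rotating orthonormal frame, so that $\rho_A=\frac12\sum_I\mathbf E_I^2$. We assume $\rho_A>0$ and define

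$$
\Sigma=-\frac{\sigma}{2H},\quad Q=\frac{\sum_I\mathbf E_I\mathbf E_I^T}{2\rho_A},\quad \Omega_A=\frac{\rho_A}{3H^2},\quad\Omega_V=\frac V{3H^2},\quad\lambda=\frac{V_\phi}V,\quad g=\frac{f_\phi}f .\tag{2}
$$

The degree of anisotropy $\mathcal E$ is the largest eigenvalue of $\Sigma$. For an axisymmetric metric that expands most slowly along its axis, this is the $\mathcal E$ of [10]. Put $s^2=\frac23\,\mathrm{tr}\,\Sigma^2$. Since $\Sigma$ is traceless, $0\le\mathcal E\le s$.

A prime will denote $d/d\alpha$. Maxwell's equations read $\mathbf E_I'=-(2+g\phi'+2\Sigma)\mathbf E_I$. Together with the Einstein and scalar equations they give

$$
1=s^2+\tfrac16\phi'^2+\Omega_A+\Omega_V,\qquad \epsilon=3s^2+\tfrac12\phi'^2+2\Omega_A,\tag{3}
$$

$$
\Sigma'=-(3-\epsilon)\Sigma+\Omega_A(3Q-1),\qquad Q'=-2(\Sigma Q+Q\Sigma)+4\,\mathrm{tr}(\Sigma Q)\,Q,\tag{4}
$$

$$
\phi''=-(3-\epsilon)\phi'-3\lambda\Omega_V+6g\Omega_A,\tag{5}
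$$

$$
(\ln\Omega_A)'=2\epsilon-4-2g\phi'-4\,\mathrm{tr}(\Sigma Q),\qquad(\ln\Omega_V)'=2\epsilon+\lambda\phi'.\tag{6}
$$

### 2.1 The largest possible anisotropy

The eigenvalue $\mathcal E$ is locally Lipschitz. Almost everywhere $\mathcal E'=\mathbf n\cdot\Sigma'\mathbf n$, where $\mathbf n$ is a corresponding unit eigenvector. Eliminating $2\Omega_A$ with (3), we find

$$
\mathcal E'=(1+\mathcal E)(\epsilon-3\mathcal E)-3(s^2-\mathcal E^2)-\Big[\tfrac12\phi'^2+3\Omega_A(1-\mathbf n\cdot Q\mathbf n)\Big].\tag{7}
$$

Both subtracted terms are nonnegative. Suppose that $\epsilon\le\bar\epsilon$, a constant. Then $z=(3\mathcal E-\bar\epsilon)/(1+\mathcal E)$ obeys $z'\le-(3+\bar\epsilon)z$, and so

$$
\boxed{\ \frac{3\mathcal E-\bar\epsilon}{1+\mathcal E}\le\frac{3\mathcal E(0)-\bar\epsilon}{1+\mathcal E(0)}\,e^{-(3+\bar\epsilon)\alpha}.\ }\tag{8}
$$

*Thus, for any $V$ and $f$, the bound $\mathcal E\le\bar\epsilon/3$ is preserved, and any initial excess decays exponentially. During inflation the ceiling is $1/3$.*

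The bound extends to any Bianchi I matter obeying the null energy condition. With anisotropic stress $\pi_{ij}$ one has $\Sigma'=-(3-\epsilon)\Sigma-\pi/2H^2$ and $\epsilon=3s^2+(\rho+P)/2H^2$. The square bracket in (7) then becomes $(\rho+P+\pi_{nn})/2H^2\ge0$.

To see that the constant is optimal, take one field, an axisymmetric metric and any constants $0<\mathcal E<\epsilon/3<1$. Substitution shows that (3)–(6) are solved by

$$
\begin{gathered}
\phi'^2=2(1+\mathcal E)(\epsilon-3\mathcal E),\qquad\Omega_A=\tfrac12(3-\epsilon)\mathcal E,\qquad\Omega_V=\tfrac16(3-\epsilon)(2-\mathcal E),\\
\lambda\phi'=-2\epsilon,\qquad g\phi'=\epsilon-2-2\mathcal E .
\end{gathered}\tag{9}
$$

These are the power-law solutions of [4], and $\mathcal E$ can be arbitrarily close to $\epsilon/3$. For $\epsilon>3/2$ they include solutions with $\mathcal E>1/2$. The value $1/2$ of [10] therefore cannot be sustained during inflation, and it is not a bound outside inflation.

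### 2.2 The attractor for a general potential

From now on we use the coupling of [3, 10], namely $g=2c/\lambda$ with a constant $c>1$. Write $\eta=d\lambda/d\phi$. Consider a solution on an interval $0\le\alpha\le\alpha_e$, and assume that on the range of $\phi$ it traverses

$$
0<\lambda_-\le|\lambda|\le\lambda_+,\qquad\lambda_+^2\le\delta,\qquad\lambda_+|\eta/\lambda|\le\delta,\qquad|\lambda\,\eta_\phi|\le\delta^2.\tag{10}
$$

Here $\delta\le1/40$ is sufficiently small in terms of $c$. In this section all constants, including those implied by $O(\cdot)$, depend only on $c$. The initial shear, velocity and vector energy need not be small. Statements about later times apply while $\alpha\le\alpha_e$.

**Entry into slow roll.** Let $K=1-\Omega_V$. By (3), $2K+\phi'^2/6\le\epsilon\le3K$. Since $\phi'^2/3+\lambda\phi'\ge-3\lambda^2/4$, Eq. (6) gives

$$
K'\le-(1-K)\big(4K-\tfrac34\lambda^2\big).\tag{11}
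$$

The solution now passes through three stages.

- While $K\ge\lambda_+^2$, we have $[\ln(K/(1-K))]'\le-3$. Hence $K\le\lambda_+^2$ after at most $\frac13\ln[1/(\lambda_+^2\Omega_V(0))]$ e-folds. From then on $|\phi'|\le\sqrt6\,\lambda_+$, and so $|(\ln\lambda^2)'|\le5\delta$.
- While $K\ge\lambda^2$, we then have $[\ln(K/\lambda^2)]'\le-\frac{13}4(1-\delta)+5\delta\le-3$. Hence $K\le\lambda^2$ after at most $\frac13\ln(\lambda_+^2/\lambda_-^2)$ further e-folds.
- Eq. (4) gives $s'\le-(3-\epsilon)s+2\Omega_A$, so $(s/\lambda^2)'\le-(3-8\delta)s/\lambda^2+2$. The ratio $s/\lambda^2$ starts below $1/\lambda_-$ and decays at a rate of at least $3/2$ while it exceeds $2$.

Each bound persists once reached, because the relevant derivative is negative on its boundary. Adding the three durations, we obtain

$$
K\le\lambda^2,\quad s\le2\lambda^2\qquad\text{for}\quad\alpha\ge\alpha_1=\tfrac13\ln\frac1{\lambda_-^4\Omega_V(0)}.\tag{12}
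$$

**A universal equation.** Define

$$
u=-\frac{\phi'}\lambda,\qquad v=4(cu-1),\qquad\Omega_A=\frac{c-1}{4c^2}\lambda^2e^y,\qquad\mu^2=12(c-1).\tag{13}
$$

Eqs. (5) and (6) become, exactly,

$$
y'=v+p,\qquad v'=-3v+\mu^2(1-e^y)+q,\tag{14}
$$

$$
p=2\epsilon-4\,\mathrm{tr}(\Sigma Q)+2\eta u,\qquad q=4c\,(\epsilon u-3K+\eta u^2).\tag{15}
$$

For $\alpha\ge\alpha_1$, Eq. (12) shows that $u$, $v$ and $e^y$ are bounded and that $p,q=O(\delta)$. Up to these small terms, every potential gives the same damped oscillator, $y''+3y'+\mu^2(e^y-1)=0$. Its linear decay exponents are

$$
\Delta_\pm=\tfrac32\pm\sqrt{\tfrac94-\mu^2},\qquad\mathrm{Re}\,\Delta_\pm>0 .
$$

To control the nonlinear system, let $h=\tanh(y/2)$, $U=e^y-1-y$ and $\kappa=\min(1,2\mu^2/9)$, and set

$$
W=\tfrac12v^2+\mu^2U+\kappa vh .
$$

We have $0<h_y\le\frac12$, $(e^y-1)h\ge h^2$ and $U\ge h^2$. In particular $W$ is comparable to $v^2+U$. When $p=q=0$,

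$$
W'=-3v^2+\kappa\big[h_yv^2-3vh-\mu^2(e^y-1)h\big]\le-\tfrac32v^2-\tfrac12\kappa\mu^2h^2 .
$$

Because $e^y$ is bounded, $p$ and $q$ add at most $C\delta(|v|+|h|)$. Moreover, $v^2+h^2$ is bounded below by a constant times $\min(W,1)$. Therefore

$$
W'\le-2\gamma\min(W,1)+C\delta^2\tag{16}
$$

for some $\gamma>0$, which we may decrease so that $2\gamma<\mathrm{Re}\,\Delta_-$.

**The transition.** Let $\alpha_T$ be the first time $\alpha\ge\alpha_1$ at which $y\ge-1$. Before this time,

$$
(y+v/3)'=4(c-1)(1-e^y)+O(\delta)
$$

is bounded below by a positive constant. Since $v$ is bounded, it follows that $\int_{\alpha_1}^{\alpha_T}e^y\,d\alpha=O(1)$. Integrating,

$$
\alpha_T=\alpha_1+\frac{\max(0,-y(\alpha_1))}{4(c-1)}\,[1+O(\delta)]+O(1).\tag{17}
$$

At $\alpha_T$ we have $W=O(1)$. Eq. (16) then gives $y,v=O(d)$ for $\alpha\ge\alpha_T$, where

$$
d=\delta+e^{-\gamma(\alpha-\alpha_T)}.
$$

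By (4) and (12), the bounded matrix $X=\Sigma/\lambda^2-\frac{c-1}{4c^2}(Q-\frac13)$ obeys $X'=-3X+O(d)$. Hence $X=O(d)$ as well. Using $\mathcal R=\Omega_A/(1-s^2-\Omega_A)$, we conclude that *for every potential satisfying (10) and all initial data,*

$$
\boxed{\ \phi'=-\frac\lambda c\,[1+O(d)],\qquad\mathcal R=\frac{c-1}{4c^2}\lambda^2\,[1+O(d)],\qquad\Sigma=\mathcal R\,\big[Q-\tfrac13+O(d)\big].\ }\tag{18}
$$

For one field the leading values are those of [3]. What (18) adds is convergence from arbitrary data, with errors uniform in the potential and in the number of fields.

### 2.3 The relation between $\mathcal E$ and $\mathcal R$

Now take one field, so that $Q=\mathbf m\mathbf m^T$ for a unit vector $\mathbf m$. Eq. (18) gives, up to $O(\delta d)$,

$$
\epsilon=\frac{\lambda^2}{2c},\qquad K=\frac{3c-1}{12c^2}\lambda^2,\qquad\mathrm{tr}(\Sigma Q)=\frac{c-1}{6c^2}\lambda^2 .
$$

To the same accuracy, $p$ and $q$ equal

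$$
p_0=\frac{c+2}{3c^2}\lambda^2+\frac{2\eta}c,\qquad q_0=-\frac{3(c-1)}c\lambda^2+\frac{4\eta}c .\tag{19}
$$

Their derivatives are $O(\delta^2)$ by (10). The shifted variables $\tilde y=y-(3p_0+q_0)/\mu^2$ and $\tilde v=v+p_0$ therefore satisfy

$$
\tilde y'=\tilde v+O(d^2),\qquad\tilde v'=-3\tilde v-\mu^2\tilde y+O(d^2).
$$

Since $2\gamma<\mathrm{Re}\,\Delta_-$, variation of constants gives $\tilde y,\tilde v=O(d^2)$. In particular $(\ln\Omega_A)'=y'-2\eta u=-2\eta/c+O(d^2)$.

Next let $Y=\mathbf m\cdot\Sigma\mathbf m/\Omega_A$. From (4),

$$
Y'=2-\big[3-\epsilon+(\ln\Omega_A)'\big]Y-\frac4{\Omega_A}\big|\Sigma\mathbf m-(\mathbf m\cdot\Sigma\mathbf m)\mathbf m\big|^2 .
$$

The last term is $O(d^2)$ by (18). The square bracket equals $3-\lambda^2/2c-2\eta/c+O(d^2)$, and its explicit part has derivative $O(\delta^2)$. Thus

$$
Y=\frac23\Big[1+\frac{\lambda^2+4\eta}{6c}\Big]+O(d^2).
$$

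The top eigenvalue of $Q-\frac13$ is simple, so eigenvalue perturbation in (18) gives $\mathcal E/\Omega_A=Y+O(d^2)$. In terms of $\epsilon_V=\lambda^2/2$ and $\eta_V=V_{\phi\phi}/V$, we obtain

$$
\boxed{\ \mathcal E=\frac23\mathcal R\Big[1-\mathcal R+\frac{2\eta_V-3\epsilon_V}{3c}+O(d^2)\Big].\ }\tag{20}
$$

Inserting $y=(3p_0+q_0)/\mu^2+O(d^2)$ expresses $\mathcal E$ through the potential alone:

$$
\mathcal E=\frac{c-1}{6c^2}\lambda^2+\frac{(2+2c-c^2)\lambda^4+2c(4c+1)\lambda^2\eta}{72c^4}+O(\lambda^2d^2).\tag{21}
$$

For $\eta=0$ this agrees with the expansion of the exact solution of [4].

The third term in the bracket of (20) is missing from the relation in [10], although it is in general as large as the term $-\mathcal R$ kept there. It contains $V_{\phi\phi}$, so no potential-independent function $\mathcal E(\mathcal R)$ exists beyond first order.

## 3. Anisotropic Inflation: The Exact Spectrum

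### 3.1 Quadratic action

We study linear perturbations of the attractor at leading order in slow roll, that is, for $\delta\to0$ at fixed $c$ and fixed $N$. We make no expansion in $c-1$.

In the spatially flat gauge, metric perturbations mix with matter with strength $O(\sqrt\delta)$ and drop out, as in [11, 14]. The mixing between the inflaton and the vectors survives, because $g$ is large. By (18), in this limit $H$ and $Q$ are constant and

$$
f\propto a^{-2},\qquad\frac{f_{\phi\phi}}{fg^2}=1,\qquad\frac{V_{\phi\phi}}{H^2}=0,\qquad g^2\sum_I\mathbf E_I^2=\tfrac12\mu^2H^2 .
$$

Let $\varphi$ be the inflaton perturbation. Let $\mathbf e_I$ and $\mathbf b_I$ be the electric and magnetic perturbations, multiplied by the background $f$. The vector part of the quadratic Lagrangian is

$$
a^3\sum_I\Big[\tfrac12(\mathbf e_I^2-\mathbf b_I^2)+2g\varphi\,\mathbf E_I\cdot\mathbf e_I+g^2\mathbf E_I^2\varphi^2\Big].
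$$

For a wave vector $\mathbf k$, Gauss's law fixes the longitudinal parts: $\hat{\mathbf k}\cdot\mathbf e_I=-2g\varphi\,\hat{\mathbf k}\cdot\mathbf E_I$. Write the transverse potentials as $(a/f)\boldsymbol\chi_I$. The transverse part of $\mathbf e_I$ is then $\dot{\boldsymbol\chi}_I+3H\boldsymbol\chi_I$. Only one normalized combination, $\chi\propto\sum_I\mathbf E_I\cdot\boldsymbol\chi_I$, couples to $\varphi$. Its coupling strength is $\xi H$, where

$$
\xi^2=2\mu^2S=24(c-1)S,\qquad S=1-\hat{\mathbf k}\cdot Q\hat{\mathbf k}.\tag{22}
$$

For one field $S=\sin^2\theta$, with $\theta$ the angle between $\mathbf k$ and $\mathbf E$. Collecting terms,

$$
L=\frac{a^3}2\Big[\dot\varphi^2-\mu^2H^2\varphi^2+(\dot\chi+3H\chi+\xi H\varphi)^2-\frac{k^2}{a^2}(\varphi^2+\chi^2)\Big].\tag{23}
$$

For $S=2/3$ this agrees, up to a total derivative, with the coupled part of the triad Lagrangian in Eq. (3.5) of [14].

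Put $x=k/aH$, $\vartheta=x\partial_x$ and $D=\dot\chi/H+3\chi+\xi\varphi$. The equations of motion are

$$
[\vartheta(\vartheta-3)+\mu^2+x^2]\varphi=\xi D,\qquad\vartheta D=x^2\chi .\tag{24}
$$

The second equation and the definition of $D$ give $[\vartheta(\vartheta-5)+x^2]D=\xi x^2\varphi$. For $\xi>0$ the system is therefore equivalent to

$$
[\vartheta(\vartheta-5)+x^2]\,[(\vartheta-\Delta_-)(\vartheta-\Delta_+)+x^2]\,\varphi=\xi^2x^2\varphi .\tag{25}
$$

The case $\xi=0$ follows by continuity.

### 3.2 Mode functions

The function $Z(z)=(3-3iz-z^2)e^{iz}$ satisfies $z^2Z_{zz}-4zZ_z+z^2Z=0$. We use it as a kernel and write

$$
\varphi(x)=\int\omega^2\,\Psi\,Z(x\omega)\,\frac{d\omega}\omega,\qquad w=\omega^2-1,\qquad\xi^2=-4r^2 .
$$

Let $\vartheta_\omega=\omega\partial_\omega$. After integration by parts, $\vartheta$ acts on the density $\omega^2\Psi$ as $-\vartheta_\omega$, and $x^2$ acts as $-\vartheta_\omega(\vartheta_\omega+5)\omega^{-2}$. For the outer operator in (25) we use instead

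$$
[\vartheta(\vartheta-5)+x^2]Z(x\omega)=-x^2w\,Z(x\omega).
$$

Apart from boundary terms, (25) therefore holds if

$$
w\big[(\vartheta_\omega+\Delta_-)(\vartheta_\omega+\Delta_+)\omega^2\Psi-\vartheta_\omega(\vartheta_\omega+5)\Psi\big]=4r^2\omega^2\Psi .
$$

With $b_\pm=1+\Delta_\pm/2$, this is

$$
w(1+w)\Psi_{ww}+\big(1+\tfrac92w\big)\Psi_w+\Big(b_-b_+-\frac{r^2}w\Big)\Psi=0 .\tag{26}
$$

Since $b_-+b_+=7/2$, factoring out $w^r$ leaves a hypergeometric equation. We are led to

$$
\varphi_r(x)=\frac{(2i)^{-r}}{2\,\Gamma(1+r)}\int_0^{i\infty}w^r\,{}_2F_1(b_-+r,\,b_++r;\,1+2r;\,-w)\,Z\big(x\sqrt{1+w}\big)\,dw,\tag{27}
$$

with principal branches.

It remains to justify dropping the boundary terms. Those at infinity vanish because $Z$ decays exponentially along the contour. Those at $w=0$ vanish when $\mathrm{Re}\,r>2$, so (27) solves (25), with $\xi^2=-4r^2$, for such $r$. The integral and its $x$-derivatives are analytic in $r$ for $\mathrm{Re}\,r>-\frac12$. Hence it also solves (25) at the physical values $r=\pm i\xi/2$. We denote these two solutions by $\varphi_\pm$.

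For $x\to\infty$ the endpoint $w=0$ dominates. There $Z\simeq-x^2e^{ix}e^{ixw/2}$, and Watson's lemma gives the differentiable expansion

$$
\varphi_r=-i\,x^{1-r}e^{ix}\,[1+O(1/x)].
$$

Eq. (24) then gives $D_\pm\simeq\pm x\varphi_\pm$ and $\chi_\pm\simeq\pm i\varphi_\pm$. Both solutions have positive frequency, and their polarizations $(1,\pm i)$ are orthogonal. Evaluating the conserved Klein–Gordon product at $x\to\infty$ shows that the modes $H(4k^3)^{-1/2}(\varphi_\pm,\chi_\pm)$ are orthonormal. They define the Bunch–Davies state.

The curvature perturbation on slices of uniform $\phi$ is $\zeta=-H\varphi/\dot\phi$. Its spectrum at any time is

$$
\mathcal P_\zeta=\tfrac12\mathcal P_0\big(|\varphi_+|^2+|\varphi_-|^2\big),\qquad\mathcal P_0=\frac{H^4}{4\pi^2\dot\phi^2}.\tag{28}
$$

### 3.3 Late-time spectrum

At large $w$, the factor multiplying $Z$ in (27) falls as $|w|^{-1-\mathrm{Re}\Delta_-/2}$, up to a logarithm. The kernel $Z$ is bounded on the contour uniformly for $x\le1$. By dominated convergence we may set $Z=3$ in the limit $x\to0$, and then rotate the contour to the real axis. We apply the standard integral

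$$
\int_0^\infty w^{j-1}\,{}_2F_1(A,B;C;-w)\,dw=\frac{\Gamma(j)\Gamma(A-j)\Gamma(B-j)\Gamma(C)}{\Gamma(A)\Gamma(B)\Gamma(C-j)},
$$

valid for $0<\mathrm{Re}\,j<\min(\mathrm{Re}\,A,\mathrm{Re}\,B)$, at $j=1+r$. Using $\Delta_-\Delta_+=\mu^2$, we get

$$
\varphi_r(0)=\frac{6r}{\mu^2}\,(2i)^{-r}\,\frac{\Gamma(1+2r)}{\Gamma(1+r)}\,\frac{\Gamma(b_-)\Gamma(b_+)}{\Gamma(b_-+r)\Gamma(b_++r)}.\tag{29}
$$

For $r=\pm i\xi/2$ we have $|(2i)^{-r}|^2=e^{\pm\pi\xi/2}$ and $|\Gamma(1+2r)/\Gamma(1+r)|^2=1/\cosh(\pi\xi/2)$. The last ratio in (29) has the same modulus for both signs, because $b_\pm$ are either real or complex conjugates. The hyperbolic factors therefore cancel in (28). *For every $c>1$, the late-time spectrum is*

$$
\boxed{\ \frac{\mathcal P_\zeta(\mathbf k)}{\mathcal P_0}=\frac{3S}{2(c-1)}\,G,\qquad G=\left|\frac{\Gamma\big(1+\frac{\Delta_-}2\big)\,\Gamma\big(1+\frac{\Delta_+}2\big)}{\Gamma\big(1+\frac{\Delta_-+i\xi}2\big)\,\Gamma\big(1+\frac{\Delta_++i\xi}2\big)}\right|^2,\ }\tag{30}
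$$

*where $\xi^2=24(c-1)S$ and $\Delta_\pm=\frac32\pm\sqrt{\frac94-12(c-1)}$.* Equivalently,

$$
G=\prod_{n=1}^\infty\Big[1+\frac{\xi^2}{(2n+\Delta_-)^2}\Big]\Big[1+\frac{\xi^2}{(2n+\Delta_+)^2}\Big].\tag{31}
$$

By (18), $c-1=4\rho_A/3\dot\phi^2$ and $S=\frac23-\hat{\mathbf k}\cdot\Sigma\hat{\mathbf k}/\mathcal R$. Eq. (30) thus relates the observable anisotropy directly to the vector fraction and the shear. The potential enters only through $\mathcal P_0$.

The vector density perturbation is proportional to $\xi D-\mu^2\varphi$, which vanishes for the constant mode by (24). So (30) is also the spectrum on uniform-density slices.

There is an independent check at $S=1/2$. There $\xi=\mu$, the net $\varphi^2$ mass term in (23) cancels, and (23) becomes a constant-turn system with entropy mass $\mu H$. The enhancement factor of that system [15] is the product (31) with $n=0$ included. At $\xi=\mu$ the extra factor is $(\Delta_-+\Delta_+)^2/\Delta_-\Delta_+=9/\mu^2$, which equals the prefactor in (30). For every other $S$ the two formulae differ.

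We will also need the fact that $G$ increases strictly with $\xi$. For real $\Delta_\pm$ this is clear from (31). For $\Delta_\pm=\frac32\pm i\nu$,

$$
\ln G=2\ell(\nu)-\ell(\nu+\xi)-\ell(\nu-\xi),\qquad\ell(\nu)=\ln\big|\Gamma(\tfrac74+\tfrac{i\nu}2)\big|^2,
$$

so it suffices that $\ell$ be strictly concave. Its second derivative is $-\frac12\mathrm{Re}\,\psi_1(\frac74+\frac{i\nu}2)$, where $\psi_1$ is the trigamma function. The harmonic function $\mathrm{Re}\,\psi_1(z)$ equals $\pi^2/(2\cosh^2\pi t)$ at $z=\frac12+it$, and it tends to zero at infinity in $\mathrm{Re}\,z\ge\frac12$. It is positive in that half-plane by the maximum principle.

### 3.4 A finite number of e-folds

At $x=e^{-N}$ the transient decays as $e^{-N\,\mathrm{Re}\Delta_-}$, so it matters only for $c$ near $1$. Let $c<19/16$, so that $\Delta\equiv\Delta_-$ is real and less than $3/2$. The hypergeometric connection formula gives

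$$
\omega^2w^r\,{}_2F_1=\frac{\Gamma(1+2r)\,\Gamma(\frac32-\Delta)}{\Gamma(b_++r)\,\Gamma(r-\frac\Delta2)}\,\omega^{-\Delta}+O(\omega^{-\tilde\Delta})
$$

for some $\tilde\Delta>3/2$. We insert this into $\varphi_r(x)-\varphi_r(0)$. Since $|Z(z)-3|\le C\min(1,|z|^2)$ on the contour, the remainder contributes $O(x^{3/2})$. Extending the leading term down to $\omega=0$ costs $O(x^2)$, and

$$
\int_0^{i\infty}z^{-\Delta-1}[Z(z)-3]\,dz=e^{-i\pi\Delta/2}(1-\Delta)(3-\Delta)\Gamma(-\Delta).
$$

With the duplication formula, the result is

$$
\begin{gathered}
\varphi_r(x)=\varphi_r(0)\Big[1-\Big(1-\frac\Delta{2r}\Big)\beta_r\,x^\Delta\Big]+O(x^{3/2}),\\
\beta_r=(2i)^{-\Delta}\Big(1-\frac\Delta3\Big)\frac{\Gamma(\frac32-\Delta)\,\Gamma(1-\frac\Delta2)\,\Gamma(1+r+\frac\Delta2)}{\Gamma(\frac32)\,\Gamma(1+\frac\Delta2)\,\Gamma(1+r-\frac\Delta2)} .
\end{gathered}\tag{32}
$$

Writing $T_\pm=\beta_{\pm i\xi/2}\,e^{-\Delta N}$, we obtain

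$$
\frac{\mathcal P_\zeta}{\mathcal P_0}=\frac G{(1-\Delta/3)^2}\sum_\pm\frac{e^{\pm\pi\xi/2}}{2\cosh(\pi\xi/2)}\,\Big|T_\pm\pm\frac{i\xi}\Delta(1-T_\pm)\Big|^2+O(e^{-3N/2}).\tag{33}
$$

## 4. Anisotropic Inflation: Examples

### 4.1 Four potentials

The table gives the new term in (20) for the potentials studied in [10]. It applies on field ranges where (10) holds.

| Potential | $\lambda$ | $(2\eta_V-3\epsilon_V)/3c$ |
|---|---|---|
| $\frac12m^2\phi^2$ | $2/\phi$ | $-\lambda^2/6c$ |
| $V_0(1-e^{-\phi/M})^2$ | $2/[M(e^{\phi/M}-1)]$ | $-(\lambda^2+4\lambda/M)/6c$ |
| $\frac12m^2(\phi-\phi_0)^2$ | $2/(\phi-\phi_0)$ | $-\lambda^2/6c$ |
| $V_0(1-\phi^2/M^2)^2$ | $-4\phi/(M^2-\phi^2)$ | $-[\lambda^2+16/(M^2-\phi^2)]/6c$ |

For a quadratic potential with $c=2$, the new term is $-\lambda^2/12$, while $-\mathcal R=-\lambda^2/16$. On a plateau it is of order $\lambda$ and is the dominant correction.

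The first and third potentials are related by $\phi\to\phi_0-\phi$, and (17) does not involve the sign of $V_\phi$. The opposite trends in the transition time reported for them in [10] must therefore come from different initial vector densities. The transition is not sensitive to whether a model is large-field or small-field.

### 4.2 One vector field at weak and strong mixing

For one field, $S=\sin^2\theta$. Expanding (33) at fixed $N$ gives $\mathcal P_\zeta\propto1+g_*\cos^2\theta$, with

$$
g_*=-24(c-1)\Big[\big(N+\tfrac73-\gamma_E-\ln2\big)^2+\frac{\pi^2}{12}-\frac{10}9\Big]+O\big((c-1)^2\big),\tag{34}
$$

where $\gamma_E$ is Euler's constant. The $N^2$ term is the result of [11]. Eq. (33) shows that this growth stops after about $1/[4(c-1)]$ e-folds, when the spectrum settles to (30).

At $c=7/6$ the exponents are $\Delta_\pm=2,1$, and the late-time spectrum is elementary:

$$
\frac{\mathcal P_\zeta}{\mathcal P_0}=\frac{9\sin\theta\,\sinh(2\pi\sin\theta)}{2\pi\,(1+\sin^2\theta)(1+4\sin^2\theta)}.\tag{35}
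$$

For $c\to\infty$ at fixed $S\ne\frac12$, Stirling's formula gives

$$
G\simeq|1-2S|^{-5/2}\exp\Big[\pi\mu\,\max\big(0,\sqrt{2S}-1\big)\Big].\tag{36}
$$

Exponential amplification is thus confined to the belt $45^\circ<\theta<135^\circ$.

For general $c$, expand the late-time spectrum in Legendre polynomials as $\mathcal P_\zeta\propto1+C_2P_2(\cos\theta)+\dots$. Then $C_2$ is five times the mean of $P_2$ with weight $G\sin^2\theta$. The weight $\sin^2\theta$ alone gives a mean of $-1/5$. Since $G$ increases with $\sin^2\theta$ while $P_2$ decreases, including $G$ lowers the mean. Also $P_2\ge-\frac12$. Hence

$$
-\tfrac52<C_2<-1\qquad\text{for every }c>1 .\tag{37}
$$

The data require $|C_2|\lesssim10^{-2}$ [2]. Once the spectrum has saturated, no value of $c$ makes a single vector field acceptable, even though the background shear is slow-roll suppressed.

## 5. Extension: Anisotropy in Several Directions

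Eqs. (8), (18) and (30) hold for any number of fields. By (18), the shear is aligned with $Q$. A single field gives a matrix $Q$ of rank one, whatever its components. At leading order the expansion then becomes axisymmetric about that field. Two independent lasting anisotropies require at least two fields.

The spectrum (30) increases strictly with $S=1-\hat{\mathbf k}\cdot Q\hat{\mathbf k}$. It is therefore isotropic if and only if $Q=\frac13$, that is, if and only if the leading-order shear vanishes. For this triad configuration, which was found numerically to be the endpoint for three or more fields [7], we have $\xi^2=16(c-1)$ and

$$
\frac{\mathcal P_\zeta}{\mathcal P_0}=\frac G{c-1}\simeq\frac{3^{5/2}}{c-1}\,e^{(4-2\sqrt3)\pi\sqrt{c-1}}.\tag{38}
$$

The first equality holds for all $c>1$, and the second form holds for $c\gg1$. This fixes both the exponent and the prefactor of the amplification studied in [13, 14]. Those papers use the comoving curvature perturbation. Inserting the constant mode $3\chi=(\mu^2/\xi-\xi)\varphi$ into their definition shows that it has magnitude $(c+2)|\zeta|/3c$.

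Near the triad, differentiating (31) gives the response of the spectrum to a residual shear:

$$
\frac{\mathcal P_\zeta(\mathbf k)}{\mathcal P_\zeta^{\rm triad}}-1\simeq-\frac32\Big[1+\sum_{n\ge1}\sum_\pm\frac{\xi^2}{(2n+\Delta_\pm)^2+\xi^2}\Big]\frac{\hat{\mathbf k}\cdot\Sigma\hat{\mathbf k}}{\mathcal R}.\tag{39}
$$

The square bracket exceeds one, because $G$ is increasing. A percent-level limit on the quadrupole therefore requires $|\Sigma|\lesssim10^{-2}\,\mathcal R$ at horizon exit.

## 6. Conclusion

We have extended the analysis of [10] in three ways.

First, the exact identity (7) replaces the approximate relation that led to $\mathcal E_{\max}=1/2$. The optimal bound is $\bar\epsilon/3$, and in Bianchi I it needs only the null energy condition.

Second, the independence of the potential, previously inferred from examples, holds at leading order for all initial data with a nonzero electric field and all potentials satisfying (10). It fails at the next order by the explicit term in (20).

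Third, the curvature spectrum on the attractor has the closed form (30), for every vector fraction and every configuration of fields. Together with (33), it connects the perturbative regime to the strongly mixed one.

These results have limits. The attractor proof concerns homogeneous electric fields with a common coupling, and its constants are not uniform as $c\to1$. In that regime the attractor is reached slowly, and initial conditions and stochastic effects matter [17]. The spectrum is a result of linear theory at leading order in slow roll, so it does not include the backreaction of the amplified modes at very large $c$.
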